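# Optimal Geometric Fluctuation Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic Fisher information (SFI) assigns a length $\ell$ to every trajectory of a nonequilibrium process. This length and the heat $q$ have been proposed to obey the fluctuation relation $\langle e^{-\beta q-\ell}\rangle=1$. We show that this identity fails, and we determine what holds in its place. For exponents $\Omega$ built from the stochastic length, its signed version, the system entropy and any continuous function of the jump affinities, we give a necessary and sufficient condition for $\langle e^{\Omega}\rangle\le1$ to hold in all finite Markov jump processes. The condition yields two families of relations with optimal constants, valid for arbitrary driving and initial states. The first links the stochastic length to the entropy production and the number of jumps. It implies the tight thermodynamic speed limit and makes violations of that limit by single trajectories exponentially rare. The second, which also holds for overdamped Langevin dynamics, leads to a bound between thermodynamic length and bath entropy. Two solvable models saturate the relations.

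## 1. Introduction

Fluctuation relations (FRs) turn the second law into a statement about the statistics of single trajectories [1–3]. They are usually obtained by comparing the path probability of a process with that of a reversed or dual process, a method that has produced many exact identities [4–7].

A second set of refinements of the second law is geometric. The Fisher information (FI) defines a thermodynamic length, which controls dissipation under slow driving [8–10] and limits the speed of observables [11]. For jump processes, moving a distribution through a total variation distance $d_{\rm TV}$ requires both a mean entropy production $\Sigma$ and a mean number of jumps $\langle N\rangle$ [12]. The tight form of this speed limit is [13–15]

$$\Sigma\ge 2d_{\rm TV}\operatorname{artanh}\big(d_{\rm TV}/\langle N\rangle\big).\tag{1}$$

These geometric bounds concern ensemble averages.

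Melo, Duarte Queirós and Morgado brought the geometry to the trajectory level by introducing the SFI [16]. With Soares-Pinto, they proposed a detailed geometric FR for processes between equilibrium states, together with its integral form [17]

$$\big\langle e^{-\beta q-\ell}\big\rangle=1 .\tag{2}$$

They also asked whether a bound connects the thermodynamic length to the bath entropy. Later work derived single-trajectory speed limits from the Cauchy–Schwarz inequality [18], extended them to quantum systems [19] and observed them in an optical trap [20]. Those limits do not involve the entropy production, and Ref. [20] leaves the quantitative link to it open.

In this paper we establish such a link. Equation (2) turns out to be false even in equilibrium, so we classify the valid relations in a family that contains it. Section 2 fixes the setting. Section 3 states our main result, an exact criterion for a geometric FR to hold. Section 4 solves the criterion for the stochastic length and for its signed version. Section 5 derives uncertainty relations, recovers Eq. (1) as a corollary and addresses the question of Ref. [17]. Section 6 treats two models, and Section 7 concludes.

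## 2. Stochastic Fisher information

We set $k_B=1$. Let $P(x,t)$ be the distribution of the state for $0\le t\le\tau$, and let $s(x,t)=-\ln P(x,t)$. The SFI is $\iota=(\partial_ts)^2$. Its mean is the FI $\mathcal I(t)$, and the thermodynamic length is $\mathcal L=\int_0^\tau\sqrt{\mathcal I}\,dt$. A trajectory $x_t$ has the stochastic length [17] and the *signed length*

$$\ell=\int_0^\tau|\partial_ts(x_t,t)|\,dt,\qquad Y=\int_0^\tau\partial_ts(x_t,t)\,dt ,\tag{3}$$

where the derivative is taken at fixed $x$. They satisfy

$$|Y|\le\ell,\qquad\langle Y\rangle=0,\qquad\langle\ell\rangle=\int_0^\tau\sum_x|\partial_tP|\,dt\ge2d_{\rm TV}.\tag{4}$$

The variable $Y$ appears in Ref. [6] as a difference of traffic.

By a *jump process* we mean a continuous-time Markov chain on a finite set with $P(x,0)>0$ for all $x$. The rates $W_{xy}(t)$ from $x$ to $y$ are bounded and piecewise continuous, and $W_{xy}\le CW_{yx}$ for some process-dependent constant $C$. We assume neither detailed balance nor equilibrium at the end points. The fluxes and affinities are

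$$K_{xy}=P(x,t)W_{xy}(t),\qquad F_{xy}=\ln(K_{xy}/K_{yx}).$$

Let $N$ be the number of jumps in a trajectory. The entropy released to the bath is $\beta q=\sum_{\rm jumps}\ln(W_{xy}/W_{yx})$. The system entropy changes by

$$\Delta s_{\rm sys}=s(x_\tau,\tau)-s(x_0,0)=Y+\sum_{\rm jumps}\ln\frac{P(x,t)}{P(y,t)} .$$

The total entropy production is therefore

$$\sigma=\beta q+\Delta s_{\rm sys}=J+Y,\qquad J=\sum_{\rm jumps}F,\tag{5}$$

and $\Sigma=\langle\sigma\rangle=\langle J\rangle$.

## 3. General criterion for geometric FRs

Given a continuous function $h:\mathbb R\to\mathbb R$ and real numbers $\lambda,c,\delta$, consider

$$\Omega=\sum_{\rm jumps}h(F)-\lambda Y+c\,\ell+\delta\,\Delta s_{\rm sys}.\tag{6}$$

This family includes every linear combination of $\beta q$, $\sigma$, $N$, $Y$ and $\ell$. We call $\Omega$ *admissible* if $\langle e^\Omega\rangle\le1$ for every jump process. This inequality is all that is needed to obtain a second law from Jensen's inequality, or a tail bound from Markov's inequality.

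Write $c_\pm=\max(\pm c,0)$ and define

$$\begin{aligned}\Psi(f,z;m,\lambda,c)={}&e^{f+mz+h(2f)}+e^{-f-mz+h(-2f)}-2\cosh f\cosh z\\&-2(2\lambda+m)\sinh f\sinh z+4c\,|\sinh f|\cosh z .\end{aligned}\tag{7}$$

**Proposition I: Criterion for Geometric Fluctuation Relations.** *The exponent (6) is admissible if and only if $\delta=0$ and there exist $m\in[-1,1]$ and $\lambda'\in[\lambda-c_-,\lambda+c_-]$ such that*

$$\Psi(f,z;m,\lambda',c_+)\le0\quad\text{for all }f,z\in\mathbb R.\tag{8}$$

*If $\Omega$ is not admissible, then $\langle e^\Omega\rangle$ is unbounded over jump processes. If $c\ne0$, the equality $\langle e^\Omega\rangle=1$ cannot hold for all jump processes.*

**Proof.** See Appendix A.

Proposition I reduces a question about all networks, protocols and initial states to an inequality in two real variables. It has two immediate consequences. Heat can enter an admissible exponent only through $\sigma$, that is, with $\delta=0$. The stochastic length can enter a universal relation of this family only as an inequality.

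The exponent in Eq. (2) has $\delta=\pm1$, according to the sign convention for $q$. Its exponential average is therefore unbounded, and the proof shows this for processes that remain in equilibrium. The detailed relation of Ref. [17], which implies Eq. (2), fails with it. Its derivation substitutes $\ell$ for $\Delta s_{\rm sys}$, which loses both the sign of $\partial_ts$ and the change of $s$ caused by the motion of the system.

## 4. Integral geometric FRs for the SFI

We first solve the criterion for $c>0$, where long trajectories receive a large weight.

**Proposition II: Fluctuation Relation for the Stochastic Length.** *Let $0<a\le1/3$ or $a=1/2$, and let $A>0$. Define $n$ and $c$ by*

$$\begin{aligned}e^{n}&=a\cosh[(1-a)A]+(1-a)\cosh(aA),\\2c\,e^{n}&=a\sinh[(1-a)A]+(1-a)\sinh(aA).\end{aligned}\tag{9}$$

*Every jump process satisfies*

$$\big\langle e^{\,c\ell-a\sigma-nN}\big\rangle\le1 .\tag{10}$$

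*The constants are optimal: if $c$ is increased or $n$ is decreased, the average becomes unbounded over jump processes.*

**Proof.** See Appendix B.

The simplest member of the family is $a=1/2$:

$$\Big\langle(1-4c^2)^{N/2}\,e^{\,c\ell-(\beta q+\Delta s_{\rm sys})/2}\Big\rangle\le1,\qquad0<c<\tfrac12 .\tag{11}$$

Thus, apart from exponentially rare events, a trajectory can be long only if it dissipates or jumps often. The number of jumps cannot be left out, as the next result shows.

**Proposition III: Fluctuation Relation for the Signed Length.** *For real $a,\lambda,c$, the exponent $-aJ-\lambda Y+c\ell$ is admissible if and only if*

$$c\le0,\qquad0\le a\le1,\qquad|\lambda|\le\sqrt a+|c| .\tag{12}$$

*In particular,*

$$\big\langle e^{-\lambda^2J-\lambda Y}\big\rangle=\big\langle e^{-\lambda^2\sigma-\lambda(1-\lambda)Y}\big\rangle\le1,\qquad-1\le\lambda\le1 .\tag{13}$$

*Equation (13) also holds for overdamped Langevin dynamics, under the regularity assumptions of Appendix C.*

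**Proof.** See Appendix C.

At $\lambda=1$, Eq. (13) is an equality, namely Seifert's theorem [3]. At $\lambda=-1$ it is an equality obtained from the dual dynamics by Verley, Chétrite and Lacoste [6]. For $c=0$, Hölder interpolation between these two theorems and normalisation gives only the triangle $|\lambda|\le a\le1$. Proposition III enlarges the triangle to $\lambda^2\le a\le1$ and shows that no further enlargement is possible.

## 5. Stochastic Uncertainty Relations

Fix thresholds $\ell_0,N_0>0$ and $\sigma_0\in\mathbb R$. For every scale $R>0$, Eq. (10) and Markov's inequality give

$$\Pr\big(\ell\ge R\ell_0,\ \sigma\le R\sigma_0,\ N\le RN_0\big)\le e^{-R\Phi},\qquad\Phi=\sup_{a,A}\,(c\ell_0-a\sigma_0-nN_0),\tag{14}$$

where $a$ and $A$ range over the values allowed in Proposition II. Expanding Eq. (9) for small $a$,

$$\lim_{a\to0}\frac{c\ell_0-nN_0}{a}=\frac{A+\sinh A}{2}\,\ell_0-(\cosh A-1)N_0 .\tag{15}$$

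If $\ell_0<2N_0$, the right-hand side is largest at $\tanh(A/2)=\ell_0/2N_0$, where it equals $A\ell_0/2$. Otherwise it is unbounded in $A$. Setting $\operatorname{artanh}x=\infty$ for $x\ge1$, we conclude that

$$\Phi>0\quad\text{whenever}\quad\sigma_0<\ell_0\operatorname{artanh}\frac{\ell_0}{2N_0}.\tag{16}$$

Applying Jensen's inequality to Eq. (10) instead, the same calculation gives

$$\Sigma\ge\langle\ell\rangle\operatorname{artanh}\frac{\langle\ell\rangle}{2\langle N\rangle},\tag{17}$$

which implies the known bound (1) through Eq. (4). Equation (10) is thus an FR behind the tight speed limit, in the same way that Seifert's theorem lies behind the second law. By Eqs. (14) and (16), trajectories that violate the limit are exponentially rare, with an exponent independent of the system, the protocol and the duration.

For the signed length, choosing $\lambda=\mp y/2j$ in Eq. (13) gives, for either sign,

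$$\Pr(\pm Y\ge y,\ J\le j)\le e^{-y^2/4j},\qquad0<y\le2j .\tag{18}$$

The theorems of Refs. [3, 6] give only $e^{-(y-j)}$ by the same argument, which is trivial for $y\le j$.

Next put $X=-\lambda^2J-\lambda Y$. Equation (13) says that $\langle e^X-1-X\rangle\le\lambda^2\Sigma$. The integrand is nonnegative, so we may divide by $\lambda^2$ and use Fatou's lemma as $\lambda\to0$:

$$\langle Y^2\rangle\le2\Sigma .\tag{19}$$

This bound requires only the one-time distributions and the sampled trajectories, with no knowledge of rates or mobilities. To express it geometrically, define the mean correlation time of $\partial_ts$,

$$\tau_c=\frac{\int_0^\tau\!\int_0^\tau\langle\partial_ts(x_t,t)\,\partial_{t'}s(x_{t'},t')\rangle\,dt\,dt'}{2\int_0^\tau\mathcal I\,dt}.$$

The numerator is $\langle Y^2\rangle$. With $\Delta S_{\rm bath}=\beta\langle q\rangle$ and $\Delta S_{\rm sys}=\langle\Delta s_{\rm sys}\rangle$, Eq. (19) and the Cauchy–Schwarz inequality give

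$$\Delta S_{\rm bath}+\Delta S_{\rm sys}\ge\tau_c\int_0^\tau\mathcal I\,dt\ge\frac{\tau_c}{\tau}\,\mathcal L^2 .\tag{20}$$

This is a bound between thermodynamic length and bath entropy, as asked for in Ref. [17]. It has the form of the slow-driving results of Refs. [8, 10], but it holds at any driving speed.

## 6. Examples

### 6.1. Example I: Two-level system driven at constant affinity

Drive a two-level system so that $|F_{12}(t)|=A$ at all times. Constant affinity also characterises the optimal erasure protocol of Ref. [13]. Take $a=1/2$ in Eq. (9). In the notation of Appendix A, $\hat\ell=\ell$, and the function $\Gamma$ of Eq. (A.3) satisfies

$$\Gamma(\pm A/2)=\frac1{\cosh(A/2)}-\cosh\frac A2+\tanh\frac A2\,\sinh\frac A2=0 .$$

Hence $\rho=P$ solves Eq. (A.1), and Eq. (11) is an equality at every finite time:

$$\Big\langle[\cosh(A/2)]^{-N}\,e^{[\ell\tanh(A/2)-\sigma]/2}\Big\rangle=1 .\tag{21}$$

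### 6.2. Example II: Particle in a moving harmonic trap

In units where the stiffness, friction and temperature equal one, let

$$dx_t=-[x_t-x_c(t)]\,dt+\sqrt2\,dB_t,$$

where $B_t$ is a Brownian motion and the particle starts in equilibrium. Then $P$ is Gaussian, with unit variance and a mean $\bar x(t)$ moving at velocity $v=x_c-\bar x$. The deviation $\zeta=x-\bar x$ is a stationary Gaussian process with covariance $e^{-|t-t'|}$. With the definitions of Appendix C,

$$\Sigma=\int v^2dt,\qquad Y=-\int v\zeta\,dt,\qquad J=\Sigma+\int v\,d\zeta .$$

By Eq. (C.2), both $J+Y$ and $J-Y$ have variance $2\Sigma$. So $J$ and $Y$ are independent Gaussians with variances $2\Sigma(1-\omega)$ and $2\Sigma\omega$, where

$$\omega=\frac1{2\Sigma}\iint v(t)v(t')e^{-|t-t'|}\,dt\,dt' .$$

It follows that

$$\ln\big\langle e^{-aJ-\lambda Y}\big\rangle=\Sigma\,\big[(1-\omega)(a^2-a)+\omega(\lambda^2-a)\big].\tag{22}$$

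Take $v(t)=\tau^{-1/2}v_0(t/\tau)$, with $v_0$ smooth and zero at both ends, so that the process joins two equilibrium states. Then $\Sigma$ is independent of $\tau$, and $\omega\to1$ as $\tau\to\infty$. Equations (13) and (19) therefore become equalities in this limit, at any value of $\Sigma$.

In this model $\mathcal L=\int|v|\,dt$ and $\Delta S_{\rm bath}=\int v^2dt$. Varying the amplitude and duration gives them any pair of positive values. A bound between them therefore needs further information, such as the ratio $\tau_c/\tau$ in Eq. (20).

Finally, hold the trap at rest. Then $\ell=0$ and $\beta q=(\zeta_0^2-\zeta_\tau^2)/2$, and a Gaussian integral gives

$$\big\langle e^{\mp\beta q-\ell}\big\rangle=e^{\tau}.\tag{23}$$

This contradicts Eq. (2) for either sign convention. By Fatou's lemma, the average remains above one for sufficiently weak driving at fixed $\tau$.

## 7. Discussions and conclusions

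We have characterised all exponents of the form (6) that obey a universal integral FR. The stochastic length obeys no universal identity in this family. It does obey the optimal inequalities (10), which lift the tight speed limit from averages to fluctuations. The signed length obeys Eq. (13), which joins two known fluctuation theorems by an optimal curve.

The sufficiency proof uses a norm that decreases along a weighted evolution. Reducing such an estimate to two points is an idea familiar from hypercontractivity [21]. For diffusions we use forward and backward martingales in the manner of Lyons and Zheng [22], a technique that also gives variance estimates such as Eq. (19) directly. Unlike recent concentration bounds for currents [23], Eqs. (14) and (18) involve no spectral gap, although they concern joint events.

The classification is limited to the family (6), to continuous time and to variables that are even under time reversal. For values of $a$ outside the range of Proposition II, the best constants are determined by Eq. (8), but we have not found them in closed form. Extensions to inertial motion and to quantum trajectories [19] remain open.

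## Data Availability

This work is analytical and uses no data.

## Appendix A. Derivation of the criterion

Write $P_y=P(y,t)$. Introduce the edgewise length and the corresponding exponent,

$$\hat\ell=\int_0^\tau\frac{\sum_x|K_{xx_t}-K_{x_tx}|}{P_{x_t}}\,dt,\qquad\hat\Omega=\sum_{\rm jumps}h(F)-\lambda'Y+c_+\hat\ell .$$

Since $\dot P_y=\sum_x(K_{xy}-K_{yx})$, we have $|Y|\le\ell\le\hat\ell$. Thus $\Omega\le\hat\Omega$ whenever $\delta=0$ and $|\lambda'-\lambda|\le c_-$.

### A.1. Sufficiency

Let $\rho_y(t)=\langle e^{\hat\Omega}\mathbf 1_{x_t=y}\rangle$, with $\hat\Omega$ accumulated up to time $t$. Then $\rho(0)=P(0)$, and $\rho>0$ obeys the Feynman–Kac equation

$$\dot\rho_y=\sum_{x\ne y}\big[W_{xy}e^{h(F_{xy})}\rho_x-W_{yx}\rho_y\big]+\Big[\lambda'\dot P_y+c_+\sum_{x\ne y}|K_{xy}-K_{yx}|\Big]\frac{\rho_y}{P_y}.\tag{A.1}$$

Pairs with zero rates are omitted throughout. Assume Eq. (8), and put $w=(1+m)/2$.

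Suppose first that $w>0$. Define $G_y=(\rho_y/P_y)^{1/w}$ and $H=\sum_yP_yG_y$, so that $H(0)=1$. Differentiation gives

$$\begin{aligned}w\dot H&=\sum_y\big[G_y^{1-w}\dot\rho_y-(1-w)G_y\dot P_y\big]\\&=\sum_{x\ne y}\Big\{K_{xy}\big[e^{h(F_{xy})}G_x^wG_y^{1-w}-G_x+(\lambda'+w-1)(G_y-G_x)\big]+c_+|K_{xy}-K_{yx}|\,G_y\Big\}.\end{aligned}\tag{A.2}$$

For a given pair of states, write

$$K_{xy}=\kappa e^f,\qquad K_{yx}=\kappa e^{-f},\qquad G_x=ge^z,\qquad G_y=ge^{-z}.$$

The two terms of Eq. (A.2) belonging to this pair add up to $\kappa g\,\Psi(f,z;m,\lambda',c_+)\le0$. Hence $H\le1$, and concavity gives

$$\langle e^{\hat\Omega}\rangle=\sum_yP_yG_y^w\le H^w\le1 .$$

If $w=0$, then $\Psi=e^{-z}\Gamma(f)+e^z\Gamma(-f)$, where

$$\Gamma(f)=e^{f+h(2f)}-e^f+2\lambda'\sinh f+2c_+|\sinh f| .\tag{A.3}$$

Letting $z\to-\infty$ in Eq. (8) shows that $\Gamma\le0$. At $\rho=P$, the right-hand side of Eq. (A.1) equals

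$$\dot P_y+\sum_{x\ne y}\sqrt{K_{xy}K_{yx}}\;\Gamma(F_{xy}/2)\le\dot P_y .$$

The linear system (A.1) has nonnegative off-diagonal coefficients, so the comparison principle gives $\rho\le P$. Again $\langle e^{\hat\Omega}\rangle\le1$.

### A.2. Necessity

It is enough to find one process with $\langle e^\Omega\rangle>1$. Indeed, run independent copies of it one after another, keeping each frozen while the others run. Then $\Omega$ is additive, so the averages multiply and become arbitrarily large.

*Step 1: the case $\delta\ne0$.* A two-level system in equilibrium, with $K_{12}=K_{21}=\kappa$, has

$$\langle e^\Omega\rangle=1+2\kappa\tau\big\{e^{h(0)}\cosh[\delta\ln(P_1/P_2)]-1\big\}+O(\tau^2).$$

This exceeds one if $P_1/P_2$ is large and $\tau$ is then taken small. From now on, assume that $\delta=0$ and that Eq. (8) fails for every allowed pair $(m,\lambda')$.

*Step 2: for $c>0$, it suffices to obtain $\langle e^{\hat\Omega}\rangle>1$.* Here $\lambda'=\lambda$. Take a process with $E$ pairs of states. Divide $[0,\tau]$ into equal windows, and divide each window into $E$ equal slots, one for each pair. Multiply the rates of a pair by $E$ in its own slots and by zero elsewhere. Only one pair is then active at a time, so the new process has $\ell=\hat\ell$ and $\Omega=\hat\Omega$.

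As the windows shrink, the multipliers stay bounded and converge weakly to one. For linear ordinary differential equations with bounded, weakly convergent coefficients, the solutions converge uniformly, by the Arzelà–Ascoli theorem and uniqueness. Applied to the master equation, this gives uniform convergence of $P$. The same fact then applies to Eq. (A.1), whose right-hand side is a sum over pairs, each term proportional to its multiplier. Thus $\langle e^\Omega\rangle$ for the new process tends to $\langle e^{\hat\Omega}\rangle$ for the original one.

*Step 3: a finite set of violations.* The allowed pairs $(m,\lambda')$ form a compact convex set $\mathcal K$, on which $\Psi$ is continuous and convex. By compactness, there are points $(f_i,z_i)$, $i=1,\dots,d$, such that the functions $\Psi_i(m,\lambda')=\Psi(f_i,z_i;m,\lambda',c_+)$ satisfy $\max_i\Psi_i>0$ on $\mathcal K$.

Consider the vectors in $\mathbb R^d$ that dominate $(\Psi_1,\dots,\Psi_d)$ componentwise at some point of $\mathcal K$. They form a closed convex set that excludes the origin. Separating this set from the origin gives $\alpha_i\ge0$ and $\gamma>0$ with

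$$\sum_i\alpha_i\Psi_i\ge\gamma\quad\text{on }\mathcal K.\tag{A.4}$$

*Step 4: an auxiliary walk.* Let a walk on $\mathbb Z^d$ start at the origin and make steps $\pm e_i$ at rates $\alpha_ie^{\pm(f_i+z_i)}$. For any constant $s_0$, its master equation has the unnormalised solution

$$\pi(x,t)=\exp\Big(-s_0+2\sum_iz_ix_i+ut\Big),\qquad u=-4\sum_i\alpha_i\sinh f_i\sinh z_i .$$

Define fluxes and trajectory functionals with $\pi$ in place of $P$. A step $\pm e_i$ has affinity $\pm2f_i$, and

$$Y=-u\tau,\qquad\ell=|u|\tau,\qquad\hat\ell=4\tau\sum_i\alpha_i|\sinh f_i|\cosh z_i .$$

Choose $\lambda'=\lambda-c_-\operatorname{sgn}u$, so that $\Omega=\hat\Omega$ when $c\le0$. The step counts are independent Poisson variables, which gives

$$\big\langle e^{\hat\Omega+\theta\Delta s_{\rm sys}}\big\rangle_{\rm walk}=e^{\tau\Lambda(\theta)},\qquad\Lambda(\theta)=\sum_i\alpha_i\Psi_i(1-2\theta,\lambda').$$

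By Eq. (A.4), $\Lambda\ge\gamma$ on $[0,1]$. Let $\theta_*$ minimise $\Lambda$ on this interval, and put $v=\Lambda'(\theta_*)$. Whether the minimum is interior or at an end point, $-\theta_*v=v_-$.

Reweight the walk by $e^{\hat\Omega+\theta_*\Delta s_{\rm sys}-\tau\Lambda(\theta_*)}$. The result is again a walk with constant rates, in which $s(x_t,t)$ has drift $v$. Set $\epsilon=\gamma/4$ and $s_0=(v_-+2\epsilon)\tau$. Let $\mathcal E$ be the event

$$N\le\tau^2\quad\text{and}\quad|s(x_t,t)-s_0-vt|\le\epsilon\tau\ \text{ for all }t\le\tau .$$

By the Markov and Kolmogorov inequalities, $\mathcal E$ has reweighted probability at least $1/2$ for large $\tau$. On $\mathcal E$ we have

$$\pi(x_t,t)\le e^{-\epsilon\tau},\qquad-\theta_*\Delta s_{\rm sys}\ge(v_--\epsilon)\tau .$$

Undoing the reweighting therefore gives

$$e^{-s_0}\big\langle e^{\hat\Omega}\mathbf 1_{\mathcal E}\big\rangle_{\rm walk}\ge\tfrac12e^{(\gamma-3\epsilon)\tau}=\tfrac12e^{\gamma\tau/4}.\tag{A.5}$$

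*Step 5: a finite, normalised process.* Take as states the box $\mathcal B=\{x\in\mathbb Z^d:|x|_\infty\le\tau^2+1\}$ and one extra state $*$. On the box, set

$$P(x,t)=\min\{\pi(x,t),\,1/(2|\mathcal B|)\},$$

and assign the remaining probability, which is at least $1/2$, to $*$. Keep the fluxes of the walk on all edges inside the box. Define

$$j_x=\dot P_x-\sum_{y\in\mathcal B}(K_{yx}-K_{xy}),\qquad K_{*x}=2(j_x)_++(j_x)_-,\qquad K_{x*}=(j_x)_++2(j_x)_- .$$

The rates $W_{xy}=K_{xy}/P_x$ define a jump process in the sense of Section 2, and $P$ is its distribution.

The size $|\mathcal B|$ is polynomial in $\tau$, so $e^{-\epsilon\tau}<1/(2|\mathcal B|)$ for large $\tau$. Along every trajectory in $\mathcal E$, we then have $P=\pi$ and $j_x=0$ at the occupied site. The outgoing rates, the affinities and the integrands of $Y$, $\ell$ and $\hat\ell$ agree there with those of the walk. The initial probability of the origin is $e^{-s_0}$.

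Equation (A.5) thus gives $\langle e^{\hat\Omega}\mathbf 1_{\mathcal E}\rangle>1$ in this finite process, for large $\tau$. If $c\le0$, then $\Omega=\hat\Omega$ on $\mathcal E$. If $c>0$, Step 2 applies. This proves necessity.

### A.3. Absence of identities

A universal equality would make $\Omega$ admissible, so that $\Omega\le\hat\Omega$ and $\langle e^{\hat\Omega}\rangle\le1$ for some allowed $\lambda'$. For $c>0$, a three-state ring carrying a steady current has $\ell=0<\hat\ell$. For $c<0$, a relaxing two-level system has $\ell>|Y|$ with positive probability. In both cases $\Omega<\hat\Omega$ with positive probability, so $\langle e^\Omega\rangle<1$. ∎

## Appendix B. Derivation of the FR for the stochastic length

Here $h(F)=-aF-n$ and $\lambda=a$. Put $b=1-2a$ and $\varphi=A/2$, so that $b\in[1/3,1)$ or $b=0$. Equation (9) shows that $n\ge0$, and it can be rewritten as

$$\begin{aligned}e^n&=\cosh\varphi\cosh b\varphi-b\sinh\varphi\sinh b\varphi,\\2ce^n&=\sinh\varphi\cosh b\varphi-b\cosh\varphi\sinh b\varphi .\end{aligned}\tag{B.1}$$

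Define

$$k=e^{-n}\frac{\sinh b\varphi}{\sinh\varphi},\qquad r=\frac{\tanh b\varphi}{\tanh\varphi},\qquad\mu=\frac{1-b}{1-k}.$$

Convexity of $\sinh$ and concavity of $\tanh$ on $[0,\infty)$ give $0\le k\le b\le r\le1$. Thus $0<\mu\le1$ and $\mu-2a=\mu k$.

We verify Eq. (8) with $m=-\mu$. Since $\Psi$ is even under $(f,z)\to(-f,-z)$, we may take $f\ge0$. After reversing the sign of $z$, the required inequality is

$$\cosh(bf+\mu z)\le e^n\big[(\cosh f-2c\sinh f)\cosh z+\mu k\sinh f\sinh z\big].\tag{B.2}$$

Give the four sign pairs $(\varepsilon,\varepsilon')\in\{\pm1\}^2$ the weights

$$\tfrac14(1+b\varepsilon+\mu\varepsilon'+\mu r\,\varepsilon\varepsilon').$$

They sum to one, and we claim that they are nonnegative. This is clear for $(+,+)$ and $(-,+)$. The weight of $(-,-)$ is $\mu(r-k)/4\ge0$. The weight of $(+,-)$ is

$$\frac{2b-(1-b)r-(1+b)k}{4(1-k)} .$$

Using $e^{-n}\le1$, the numerator multiplied by $\sinh\varphi\cosh b\varphi$ is at least

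$$\begin{aligned}&2b\sinh\varphi\cosh b\varphi-(1-b)\cosh\varphi\sinh b\varphi-(1+b)\sinh b\varphi\cosh b\varphi\\&\quad=\cosh\frac{(1+b)\varphi}2\left[(3b-1)\sinh\frac{(1+b)\varphi}2-(1+b)\sinh\frac{(3b-1)\varphi}2\right].\end{aligned}$$

This vanishes for $b=0$. For $1/3\le b<1$ it is nonnegative, because $0\le3b-1\le1+b$ and $\sinh x/x$ increases for $x>0$. The claim follows.

Under these weights, $\varepsilon$ and $\varepsilon'$ have means $b$ and $\mu$. Jensen's inequality for $e^{\varepsilon\xi+\varepsilon'z}$ gives

$$e^{b\xi+\mu z}\le(\cosh\xi+b\sinh\xi)\cosh z+\mu(\cosh\xi+r\sinh\xi)\sinh z .$$

Multiply this by $e^{b\varphi}/2$, and add the same inequality at $(-\xi,-z)$ multiplied by $e^{-b\varphi}/2$. With $\xi=f-\varphi$, we obtain

$$\begin{aligned}\cosh(bf+\mu z)\le{}&[\cosh b\varphi\cosh\xi+b\sinh b\varphi\sinh\xi]\cosh z\\&+\mu\,[\sinh b\varphi\cosh\xi+r\cosh b\varphi\sinh\xi]\sinh z .\end{aligned}$$

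By Eq. (B.1), the first bracket equals $e^n(\cosh f-2c\sinh f)$. The second equals $e^nk\sinh f$. This proves Eq. (B.2), and Proposition I gives Eq. (10).

For optimality, Eq. (B.1) implies that for every $m$,

$$\tfrac12\Psi(\varphi,0;m,a,c)=e^{-n}\cosh b\varphi-\cosh\varphi+2c\sinh\varphi=0 .$$

Increasing $c$ or decreasing $n$ makes this positive, so Eq. (8) fails. ∎

## Appendix C. Derivation of the FR for the signed length

### C.1. Jump processes

Let $h(F)=-aF$ and $b=1-2a$. If $c>0$, then $\Psi(f,0;m,\lambda,c)=4c|f|+O(f^2)$, so Eq. (8) fails.

For $c=0$, put $\vartheta=\lambda+(1+m)/2$. Then

$$\tfrac12\Psi=\cosh(bf+mz)-\vartheta\cosh(f+z)-(1-\vartheta)\cosh(f-z).$$

Expansion at the origin shows that $\Psi\le0$ requires nonnegativity of the quadratic form

$$\begin{aligned}Q&=\vartheta(f+z)^2+(1-\vartheta)(f-z)^2-(bf+mz)^2\\&=4a(1-a)f^2+4(\lambda+am)fz+(1-m^2)z^2 .\end{aligned}\tag{C.1}$$

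Conversely, suppose that $Q\ge0$. Taking $f=\pm z$ gives $0\le\vartheta\le1$. The function $x\mapsto\cosh\sqrt x$ is increasing and convex on $[0,\infty)$, so Jensen's inequality gives $\Psi\le0$.

Nonnegativity of $Q$ forces $0\le a\le1$ and

$$|\lambda|\le a|m|+\sqrt{a(1-a)}\,\sqrt{1-m^2}\le\sqrt a ,$$

where the last step is the Cauchy–Schwarz inequality. For $a=\lambda^2\le1$, the choice $m=-\lambda$ gives $Q=(1-\lambda^2)(2\lambda f+z)^2\ge0$. This proves Eq. (13), and Hölder's inequality extends admissibility to the whole region $\lambda^2\le a\le1$.

For $c<0$, Proposition I says that admissibility is equivalent to $(a,\lambda')$ lying in this region for some $\lambda'$ with $|\lambda'-\lambda|\le|c|$. This is Eq. (12).

### C.2. Langevin dynamics

Let $dx_t=g(x_t,t)\,dt+\sqrt{2D}\,dB_t$ on $\mathbb R^d$, with constant $D>0$. Assume that $g$ is smooth and globally Lipschitz in $x$, uniformly in $t$. Assume also that $P$ is smooth and positive on $\mathbb R^d\times[0,\tau]$, with a finite initial second moment. Put

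$$\nu=g-D\nabla\ln P,\qquad J=\frac1D\int\nu\circ dx_t,\qquad\mathcal T=\frac1D\int|\nu|^2dt,$$

where $\circ$ is the Stratonovich product, and suppose that $\langle\mathcal T\rangle$ and $\langle\ell\rangle$ are finite. With $\beta q=D^{-1}\int g\circ dx_t$, we again have $\sigma=J+Y$.

The continuity equation reads $\partial_ts=\nabla\cdot\nu+\nu\cdot\nabla\ln P$. Converting $J$ to Itô form, as in Ref. [24], gives $J=\mathcal T+Y+M$, where $M=\sqrt{2/D}\int\nu\cdot dB_t$.

By the time-reversal theorem for diffusions [25], $x_{\tau-t}$ is a diffusion with the same $D$ and with drift $-g+2D\nabla\ln P$, evaluated at time $\tau-t$. Its current velocity is $-\nu$. Reversal therefore preserves $J$ and $\mathcal T$ and changes the sign of $Y$. Hence

$$J-Y=\mathcal T+M,\qquad J+Y=\mathcal T+\tilde M .\tag{C.2}$$

Here $M$ and $\tilde M$ are the final values of continuous local martingales in the forward and reversed filtrations. Each has quadratic variation $2\mathcal T$.

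The stochastic exponentials $Z=e^{\lambda M-\lambda^2\mathcal T}$ and $\tilde Z=e^{-\lambda\tilde M-\lambda^2\mathcal T}$ thus have means at most one. By Eq. (C.2),

$$Z^{(1-\lambda)/2}\,\tilde Z^{(1+\lambda)/2}=e^{-\lambda^2J-\lambda Y}.$$

For $|\lambda|\le1$, Hölder's inequality gives Eq. (13). ∎
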